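\documentclass[10pt]{amsart}
\usepackage[a4paper, textwidth=135mm, textheight=230mm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem, tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\cmr}{cmr}
\DeclareMathOperator{\diag}{diag}

\title[Algebraic co-rank of graphs]{Minimum rank and forbidden subgraphs for the algebraic co-rank of graphs}
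\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The critical ideals of a graph, introduced by Corrales and Valencia, are the determinantal ideals of its Laplacian matrix with indeterminates on the diagonal.
The number of trivial critical ideals is the algebraic co-rank.
We disprove the conjecture of Alfaro and Lin that the real minimum rank of a graph is at most its real algebraic co-rank.
In fact, the inequality holds for all graphs over a given field exactly when the field contains an algebraic closure of its prime field.
This follows from an encoding of arbitrary polynomial systems in bipartite graphs, which also shows that the algebraic co-rank is NP-hard to compute.
We also prove the conjecture of Alfaro and Valencia that algebraic co-rank at most \(k\) is characterized by finitely many forbidden induced subgraphs.
These have at most \(3(k+2)^3\) vertices, over any commutative ring.
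\end{abstract}

\maketitle

\section{Introduction}

Corrales and Valencia~\cite{CV13} attached to each graph \(G\) a chain of ideals, called its \emph{critical ideals}.
One replaces the diagonal entries of the Laplacian matrix by indeterminates, and the \(i\)-th critical ideal is generated by the minors of size \(i\).
Specializing the indeterminates recovers the sandpile group, the Smith group, and the adjacency and Laplacian characteristic polynomials.
The \emph{algebraic co-rank} \(\gamma_R(G)\) counts the critical ideals that are trivial, that is, equal to the whole ring, when coefficients are taken in \(R\).

An older invariant of a similar kind is the \emph{minimum rank} \(\mr_F(G)\).
It is the least rank of a symmetric matrix over a field \(F\) whose nonzero off-diagonal entries are located at the edges of \(G\).
Alfaro and Lin~\cite{AL19} proved that \(\mr_F(G) \le \gamma_F(G)\) when \(F\) is algebraically closed, and they predicted the same over the real numbers.

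\begin{conj}[{\cite[Conjecture 8]{AL19}}] \label{conj:rank}
Every graph \(G\) satisfies \(\mr_\RR(G) \le \gamma_\RR(G)\).
\end{conj}

Conjecture~\ref{conj:rank} is known for trees, cycles, line graphs of trees, and graphs with at most seven vertices~\cite{AL19}.
Alfaro~\cite{Alf18} proved it for graphs of minimum rank at most three.
Our main result, Theorem~\ref{theo:fields}, disproves the conjecture and decides the corresponding question over every field.

\begin{theo} \label{theo:fields}
Let \(F\) be a field.
The inequality \(\mr_F(G) \le \gamma_F(G)\) holds for all graphs \(G\) if and only if \(F\) contains an algebraic closure of its prime field.
For any other field, including \(\RR\), there are a constant \(c > 0\) and connected graphs of arbitrarily large algebraic co-rank with \(\mr_F(G) \ge (1+c)\gamma_F(G)\).
\end{theo}

Over \(\RR\), a constant factor is the worst possible failure, since \(\mr_\RR(G) \le 2\gamma_\RR(G)\) always holds (Proposition~\ref{prop:two}).
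We derive Theorem~\ref{theo:fields} from the following universality statement.

\begin{theo} \label{theo:universal}
Given polynomials \(f_1, \dots, f_r \in \ZZ[y_1, \dots, y_t]\), one can construct in polynomial time a bipartite graph \(G\) and an integer \(k\) with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every nonzero commutative ring \(R\), we have \(\gamma_R(G) \le k\) if and only if \(f_1, \dots, f_r\) generate a proper ideal of \(R[y_1, \dots, y_t]\).
\item For every field \(F\), if \(\mr_F(G) \le k\), then \(f_1, \dots, f_r\) have a common zero in \(F^t\). The converse holds when \(|F| > 2\).
\end{enumerate}
\end{theo}

The minimum rank was already known to depend on the field.
Berman, Friedland, Hogben, Rothblum, and Shader~\cite{BFHRS08} separated \(\QQ\), \(\RR\), and \(\CC\) using representability of matroids; see also Kopparty and Bhaskara Rao~\cite{KB08}.
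Hardness of lowering the rank of a general symmetric matrix by changing its diagonal was studied by Tun\c{c}el, Vavasis, and Zhou~\cite{TVZ22}.
These works use general off-diagonal entries, whereas critical ideals permit only \(0\) and \(-1\).
Our new ingredient is an edge replacement that removes this difference over all fields at once.

A second problem on the algebraic co-rank concerns induced subgraphs.
Call \(G\) \emph{\(k\)-forbidden} over \(R\) if \(\gamma_R(G) > k\) and every proper induced subgraph of \(G\) has algebraic co-rank at most \(k\).

\begin{conj}[{\cite[Section 5]{AV14}}] \label{conj:forbidden}
For each \(k\), there are finitely many \(k\)-forbidden graphs over \(\ZZ\).
\end{conj}

Alfaro and Valencia~\cite{AV14, AV18} classified the connected graphs with \(\gamma_\ZZ \le 2\) and obtained partial results for \(\gamma_\ZZ \le 3\).
Alfaro, Corrales, and Valencia~\cite{ACV17} proposed an approach through a linear lower bound for twin-free graphs, but that bound fails (Example~\ref{exam:twinfree}).
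For the minimum rank over a fixed finite field, the analogous finiteness is a theorem of Ding and Kotlov~\cite{DK06}.
We prove Conjecture~\ref{conj:forbidden} over all rings, with a polynomial bound.

\begin{theo} \label{theo:forbidden}
Let \(R\) be a nonzero commutative ring and let \(k \ge 0\).
Every \(k\)-forbidden graph over \(R\) has at most \(3(k+2)^3\) vertices.
If \(R\) is a field, it has at most \((k+2)^2\) vertices.
\end{theo}

Section~\ref{sec:prelim} fixes notation and expresses the algebraic co-rank as a minimum of ranks.
Section~\ref{sec:hexagon} analyzes the edge replacement.
Section~\ref{sec:systems} encodes polynomial systems and proves Theorem~\ref{theo:universal}, from which Section~\ref{sec:fields} deduces Theorem~\ref{theo:fields}.
Section~\ref{sec:forbidden}, which relies only on Section~\ref{sec:prelim}, proves Theorem~\ref{theo:forbidden}.

\section{Preliminaries and notation} \label{sec:prelim}

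\subsection{Graphs and minimum rank}

Graphs are finite and simple.
A \textbf{multigraph} may have parallel edges but has no loops.
We write \(M[I,J]\) for the submatrix of \(M\) with rows \(I\) and columns \(J\), and \(E_{uv}\) for a matrix unit.

Let \(H\) be a multigraph and let \(F\) be a field.
We denote by \(\cS_F(H)\) the set of matrices
\begin{equation*}
D + \sum_{e = uv \in E(H)} w_e (E_{uv} + E_{vu}),
\end{equation*}
where \(D\) is a diagonal matrix over \(F\) and each \textbf{weight} \(w_e \in F\) is nonzero.
The \textbf{minimum rank} \(\mr_F(H)\) is the least rank of a matrix in \(\cS_F(H)\).
For graphs this is the usual definition.
The treatment of parallel edges follows van der Holst~\cite{Hol08}.

For example, suppose that exactly two edges join \(u\) and \(v\).
If \(|F| > 2\), every element of \(F\) is a sum of two nonzero elements, so the \((u,v)\) entry is unrestricted.

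\subsection{Critical ideals}

Let \(G\) be a graph with vertex set \(V\) and adjacency matrix \(A\).
Its \textbf{generalized Laplacian} is
\begin{equation*}
L(G,X) = \diag(X_v : v \in V) - A,
\end{equation*}
where the \(X_v\) are indeterminates.
Throughout, \(R\) is a nonzero commutative ring with unity.
The \(i\)-th \textbf{critical ideal} is the ideal of \(R[X_v : v \in V]\) generated by the minors of size \(i\) of \(L(G,X)\).
It is the unit ideal for \(i = 0\) and the zero ideal for \(i > |V|\).
The \textbf{algebraic co-rank} \(\gamma_R(G)\) is the largest \(i\) for which it is the unit ideal.
The critical ideals decrease with \(i\), so \(\gamma_R(G) \le k\) if and only if the \((k+1)\)-st critical ideal is proper.

For a field \(F\), the \textbf{critical minimum rank} of \cite{AL19} is
\begin{equation*}
\cmr_F(G) = \min \{ \rank L(G,d) : d \in F^V \}.
\end{equation*}
We have \(\mr_F(G) \le \cmr_F(G)\), and both invariants are additive over disjoint unions.
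Deleting a vertex lowers each of them by \(0\), \(1\), or \(2\).

For example, let \(G\) be the path on \(n\) vertices.
Deleting the first row and the last column of \(L(G,X)\) leaves a triangular matrix with \(-1\) on the diagonal, while \(\det L(G,X)\) vanishes at the degree vector.
Thus \(\gamma_R(G) = \cmr_F(G) = n-1\).

\subsection{Reduction to algebraically closed fields}

For \(p\) a prime or zero, let \(K_p\) be an algebraic closure of the prime field of characteristic \(p\).
Let \(\chi(R)\) be the set of characteristics of the fields that receive a ring homomorphism from \(R\).
So \(\chi(\ZZ)\) consists of zero and all primes, and \(\chi(F) = \{\operatorname{char} F\}\) for a field \(F\).
The next lemma is a standard form of the Nullstellensatz, whose use in this setting goes back to \cite{AL19}.

\begin{lemm} \label{lemm:nullstellensatz}
A set of polynomials with integer coefficients, in finitely many variables, generates a proper ideal over \(R\) if and only if it has a common zero over \(K_p\) for some \(p \in \chi(R)\).
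Consequently,
\begin{equation*}
\gamma_R(G) = \min_{p \in \chi(R)} \cmr_{K_p}(G).
\end{equation*}
\end{lemm}

\begin{proof}
A proper ideal lies in a maximal ideal.
The residue field has some characteristic \(p \in \chi(R)\), and the polynomials have a common zero over it.
Hence they generate a proper ideal over its prime field, and the weak Nullstellensatz gives a common zero over \(K_p\).

Conversely, take a common zero over \(K_p\) and a homomorphism from \(R\) to a field \(F\) of characteristic \(p\).
Embed \(K_p\) in \(\overline{F}\).
Evaluation at the common zero is a homomorphism from the polynomial ring over \(R\) to \(\overline{F}\) that kills the ideal, so the ideal is proper.

The formula follows by applying this to the minors of \(L(G,X)\) of each size.
\end{proof}

\subsection{Pivoting}

Let \(M\) be a symmetric matrix over a field.
Let \(T\) be a set of indices with \(M[T,T]\) invertible, and let \(U\) be the set of remaining indices.
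To \textbf{pivot} on \(T\) is to pass to the Schur complement
\begin{equation*}
M/T = M[U,U] - M[U,T] \, M[T,T]^{-1} M[T,U].
\end{equation*}
This matrix is symmetric, and \(\rank M = |T| + \rank (M/T)\).

\begin{lemm} \label{lemm:pivot}
Let \(T_1\) and \(T_2\) be disjoint sets of indices of the same size, and let \(U\) be the set of remaining indices.
Suppose that \(M[T_1,T_2]\) is invertible and that the rows in \(T_1\) vanish outside the columns in \(T_2\).
Then \(\rank M = 2|T_1| + \rank M[U,U]\).
\end{lemm}

\begin{proof}
Use the rows in \(T_1\) to clear all other entries of the columns in \(T_2\).
Then use the columns in \(T_1\) to clear all other entries of the rows in \(T_2\).
The blocks \(M[T_1,T_2]\), \(M[T_2,T_1]\), and \(M[U,U]\) are unchanged, and all other blocks are now zero.
\end{proof}

\section{Hexagon replacement} \label{sec:hexagon}

The goal of this section is Theorem~\ref{theo:hexagon}, which converts any minimum rank problem into one that is solved by a generalized Laplacian.

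\begin{defi}[Hexagon replacement]
Let \(e\) be an edge of a multigraph \(H\), and name its ends \(u\) and \(v\) in either order.
The multigraph \(H_e\) is obtained by deleting \(e\), adding five vertices \(a_1, b_1, a_2, b_2, c\), and adding the seven edges
\begin{equation*}
ua_1, \quad a_1b_1, \quad b_1c, \quad ua_2, \quad a_2b_2, \quad b_2c, \quad cv.
\end{equation*}
See Figure~\ref{fig:hexagon}.
We write \(\widehat{H}\) for the result of replacing every edge of \(H\) in this way.
\end{defi}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[every node/.style={circle, draw, minimum size=6.5mm, inner sep=0pt}]
\node (u) at (0,0) {\(u\)};
\node (a1) at (1,0.7) {\(a_1\)};
\node (b1) at (2.3,0.7) {\(b_1\)};
\node (a2) at (1,-0.7) {\(a_2\)};
\node (b2) at (2.3,-0.7) {\(b_2\)};
\node (c) at (3.3,0) {\(c\)};
\node (v) at (4.6,0) {\(v\)};
\draw[thick] (u) -- (a1) -- (b1) -- (c) -- (v);
\draw[thick] (u) -- (a2) -- (b2) -- (c);
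\end{tikzpicture}
\caption{The subgraph that takes the place of an edge \(uv\).}
\label{fig:hexagon}
\end{figure}

The multigraph \(\widehat{H}\) is simple and bipartite.
One side consists of the vertices of \(H\) and all vertices of type \(b_i\).

\begin{theo} \label{theo:hexagon}
For every multigraph \(H\) and every field \(F\),
\begin{equation*}
\mr_F(\widehat{H}) = \cmr_F(\widehat{H}) = \mr_F(H) + 4|E(H)|.
\end{equation*}
\end{theo}

Here is the idea of the proof.
If the block on \(\{a_i,b_i\}\) is singular, it forces the coordinates of a null vector at \(u\) and \(c\) to be proportional, with a nonzero ratio that the diagonal controls.
The edge \(cv\) then acts as an edge \(uv\) whose weight is any nonzero scalar we choose.
Imposing the same proportionality twice saves one unit of rank, and because of this saving no other choice of entries does better.
Lemma~\ref{lemm:tail} contains the basic computation, and Lemmas~\ref{lemm:upper} and~\ref{lemm:lower} give the two inequalities.
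We fix \(F\), \(H\), and \(e = uv\) until the end of these lemmas.

\begin{lemm} \label{lemm:tail}
Let \(M\) be a symmetric matrix indexed by \(V(H) \cup \{b,c\}\), and let \(N\) be its block on \(V(H)\).
Suppose that row \(b\) is nonzero exactly in columns \(u\) and \(c\), that row \(c\) vanishes outside \(\{u,v,b,c\}\), and that \(M_{cv} \ne 0\).
Then
\begin{equation*}
M/\{b,c\} = N - \frac{M_{bu}M_{cv}}{M_{bc}} (E_{uv} + E_{vu}) + \lambda E_{uu}
\end{equation*}
for some \(\lambda \in F\).
If \(M_{cc} = M_{cu} = 0\), then \(\lambda = 0\).
\end{lemm}

\begin{proof}
The inverse of the block on \(\{b,c\}\) is
\begin{equation*}
\begin{pmatrix} 0 & M_{bc} \\ M_{bc} & M_{cc} \end{pmatrix}^{-1}
=
\begin{pmatrix} -M_{cc}/M_{bc}^2 & 1/M_{bc} \\ 1/M_{bc} & 0 \end{pmatrix}.
\end{equation*}
The only nonzero rows of \(M[V(H), \{b,c\}]\) are \((M_{bu}, M_{cu})\) at \(u\) and \((0, M_{cv})\) at \(v\).
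Multiplying out gives the formula, with \(\lambda = M_{bu}^2 M_{cc}/M_{bc}^2 - 2M_{bu}M_{cu}/M_{bc}\).
\end{proof}

\begin{lemm} \label{lemm:upper}
For every \(N \in \cS_F(H)\), there is a matrix \(M \in \cS_F(H_e)\) of rank \(\rank N + 4\) in which the seven new edges have weight \(-1\) and the other edges keep their weights.
\end{lemm}

\begin{proof}
Let \(w\) be the weight of \(e\) in \(N\).
The off-diagonal entries of \(M\) are prescribed by the statement.
Set
\begin{equation*}
M_{a_ia_i} = 1/w, \qquad M_{b_ib_i} = w, \qquad M_{cc} = 0, \qquad M_{uu} = N_{uu} + 2w,
\end{equation*}
and copy the other diagonal entries from \(N\).

Pivot on \(a_1\) and on \(a_2\).
The \((u,u)\) entry becomes \(N_{uu}\).
Each row \(b_i\) now has \(-w\) in column \(u\), has \(-1\) in column \(c\), and vanishes elsewhere.
As these two rows are equal, we may delete row and column \(b_2\) without changing the rank.
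By Lemma~\ref{lemm:tail}, pivoting on \(\{b_1,c\}\) adds \(w\) to the \((u,v)\) and \((v,u)\) entries and changes nothing else.
The result is \(N\), and we have pivoted on four indices in total.
\end{proof}

\begin{lemm} \label{lemm:lower}
Every \(M \in \cS_F(H_e)\) has rank at least \(\mr_F(H) + 4\).
\end{lemm}

\begin{proof}
Put \(m = \mr_F(H)\).
Consider a matrix \(N + w(E_{uv} + E_{vu})\) with \(N \in \cS_F(H - e)\) and \(w \in F\).
We use three observations about it.
\begin{enumerate}[label=(\alph*)]
\item If \(w \ne 0\), its rank is at least \(m\), since it lies in \(\cS_F(H)\).
\item Its rank is always at least \(m-1\). Indeed, if \(w = 0\), adding the rank one matrix \(E_{uu} + E_{uv} + E_{vu} + E_{vv}\) gives an element of \(\cS_F(H)\).
\item After deleting row and column \(u\), or row and column \(v\), its rank is at least \(m-2\). This follows from (a), since the submatrix does not depend on \(w\).
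\end{enumerate}

For \(i = 1,2\), examine the block of \(M\) on \(\{a_i,b_i\}\).
If it is invertible, pivot on it.
This changes only entries with both indices in \(\{u,c\}\).
If it is singular, then \(M_{a_ia_i}M_{b_ib_i} = M_{a_ib_i}^2 \ne 0\), and we pivot on \(a_i\) alone.
This changes only entries with both indices in \(\{u,b_i\}\), and afterwards row \(b_i\) is nonzero exactly in columns \(u\) and \(c\).

Let \(M'\) be the matrix left after both steps, and let \(s\) be the number of singular blocks.
Then
\begin{equation*}
\rank M = 4 - s + \rank M',
\end{equation*}
so we must show that \(\rank M' \ge m + s\).
The block of \(M'\) on \(V(H)\) lies in \(\cS_F(H-e)\).
Among the columns in \(V(H)\), row \(c\) of \(M'\) vanishes outside \(\{u,v\}\), and \(M'_{cv} \ne 0\).

\emph{Case \(s = 0\).}
If \(M'_{cc} \ne 0\), pivot on \(c\); then (b) gives \(\rank M' \ge m\).
If \(M'_{cc} = M'_{cu} = 0\), apply Lemma~\ref{lemm:pivot} with \(T_1 = \{c\}\) and \(T_2 = \{v\}\); then (c) gives \(\rank M' \ge m\).
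If \(M'_{cc} = 0\) and \(M'_{cu} \ne 0\), pivot on \(c\) in the matrix \(M' + E_{cc}\).
This adds \(-M'_{cu}M'_{cv} \ne 0\) to the \((u,v)\) entry, so (a) gives \(\rank(M' + E_{cc}) \ge m+1\).
Hence \(\rank M' \ge m\) again.

\emph{Case \(s = 1\).}
Lemma~\ref{lemm:tail} applies to \(M'\), and (a) gives \(\rank M' \ge m+2\).

\emph{Case \(s = 2\).}
If rows \(b_1\) and \(b_2\) are proportional, delete row and column \(b_2\).
Lemma~\ref{lemm:tail} and (a) then give \(\rank M' \ge m+2\).
Otherwise, Lemma~\ref{lemm:pivot} applies with \(T_1 = \{b_1,b_2\}\) and \(T_2 = \{u,c\}\), and (c) gives \(\rank M' \ge 4 + (m-2) = m+2\).
\end{proof}

The case \(s = 0\) is essentially the known estimate for subdividing an edge; compare \cite{BBCGO09}.

\begin{proof}[Proof of Theorem~\ref{theo:hexagon}]
Replace the edges of \(H\) one at a time.
Lemma~\ref{lemm:lower} gives \(\mr_F(\widehat{H}) \ge \mr_F(H) + 4|E(H)|\).
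Starting from a matrix of least rank in \(\cS_F(H)\), Lemma~\ref{lemm:upper} produces a matrix of rank \(\mr_F(H) + 4|E(H)|\) in which every edge of \(\widehat{H}\) has weight \(-1\).
That matrix has the form \(L(\widehat{H},d)\).
Since \(\mr_F(\widehat{H}) \le \cmr_F(\widehat{H})\), both equalities follow.
\end{proof}

\section{Polynomial systems} \label{sec:systems}

We now prove Theorem~\ref{theo:universal}.
In view of Theorem~\ref{theo:hexagon}, it is enough to encode a polynomial system in the minimum rank of a multigraph.
We first bring the system to a normal form, and then express each equation as an incidence between a point and a line.
The method is von Staudt's, and it is familiar from Mn\"ev's universality theorem~\cite{Mne88}.
We give the version we need in full.

\subsection{Elementary systems}

Let \(S\) be a finite index set containing \(0\) and \(1\).
An \textbf{elementary system} on \(S\) is a set \(\Sigma\) of quadruples \((m,s,b,t) \in S^4\) with \(m \ne 0\).
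A \textbf{solution} over a field \(F\) is a vector \(x \in F^S\) with \(x_0 = 0\), \(x_1 = 1\), and
\begin{equation} \label{eq:elementary}
x_m x_s + x_b = x_t
\end{equation}
for all \((m,s,b,t) \in \Sigma\).
For example, the equation \(y^2 + 1 = 0\) is the elementary system \(\{(2,2,1,0)\}\) on \(S = \{0,1,2\}\).

Any finite system of integer polynomial equations can be converted in polynomial time to an elementary system that is solvable over exactly the same fields.
First move terms so that both sides of each equation have nonnegative coefficients.
Then compute both sides from \(0\), \(1\), and the variables by additions and multiplications, using binary expansions for coefficients and exponents and a new index for each intermediate result.
A product is expressed by \((m,s,0,t)\), a sum by \((1,s,b,t)\), and an equality by \((1,s,0,t)\).

Let \(\Sigma^+\) consist of \(\Sigma\) and all quadruples of the forms
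\begin{equation} \label{eq:trivial}
(0,s,t,t), \qquad (m,0,b,b), \qquad (1,s,0,s), \qquad (m,1,0,m).
\end{equation}
The quadruples in \eqref{eq:trivial} satisfy \eqref{eq:elementary} whenever \(x_0 = 0\) and \(x_1 = 1\).
Observe that \((0,0,0,1) \notin \Sigma^+\).

\subsection{The multigraph of an elementary system}

\begin{defi}
The vertices of \(H_\Sigma\) are the \textbf{points} \(P\), \(P_m\), \(P_{s,t}\) and the \textbf{lines} \(\ell\), \(\ell_s\), \(\ell_{m,b}\), with all subscripts ranging over \(S\).
The following pairs are joined by no edge:
\begin{gather*}
\{\ell,P\}, \quad \{\ell,P_m\}, \quad \{\ell_s,P\}, \quad \{\ell_s,P_{s,t}\}, \quad \{\ell_{m,b},P_m\}, \\
\{\ell_{m,b},P_{s,t}\} \text{ for } (m,s,b,t) \in \Sigma^+.
\end{gather*}
The following pairs are joined by one edge:
\begin{equation*}
\{\ell,P_{s,t}\}, \quad \{\ell_s,P_m\}, \quad \{\ell_{m,b},P\}, \quad \{\ell_{0,0},P_{0,1}\}.
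\end{equation*}
Every other pair of distinct vertices is joined by two parallel edges.
\end{defi}

\begin{prop} \label{prop:vonstaudt}
Let \(F\) be a field.
Then \(\mr_F(H_\Sigma) \ge 3\), and equality implies that \(\Sigma\) has a solution over \(F\).
Conversely, if \(|F| > 2\) and \(\Sigma\) has a solution over \(F\), then equality holds.
\end{prop}

\begin{proof}
In any \(M \in \cS_F(H_\Sigma)\), the submatrix with rows \(\ell_0, \ell_{0,0}, \ell\) and columns \(P_0, P, P_{0,0}\) is diagonal and invertible.
Hence \(\rank M \ge 3\).

Suppose that \(\rank M = 3\).
Factoring \(M\), we attach a vector in \(F^3\) to each point and to each line, so that the entry of \(M\) at a line and a point is their dot product.
We use the same name for a vertex and its vector.
Only the vanishing or nonvanishing of these products will matter, so we may rescale the vectors and change bases.
By the previous paragraph, we may assume that
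\begin{equation*}
P_0 = (1,0,0), \qquad P = (0,1,0), \qquad P_{0,0} = (0,0,1), \qquad \ell = (0,0,1).
\end{equation*}
We normalize the remaining vectors in four steps.
\begin{itemize}
\item Since \(\ell_s \cdot P = 0\) and \(\ell_s \cdot P_0 \ne 0\), we may write \(\ell_s = (1,0,-\xi_s)\). Here \(\xi_0 = 0\), because \(\ell_0 \cdot P_{0,0} = 0\).
\item Since \(\ell \cdot P_m = 0\) and \(\ell_0 \cdot P_m \ne 0\), we may write \(P_m = (1,\mu_m,0)\), with \(\mu_0 = 0\).
\item Since \(\ell_{m,b} \cdot P \ne 0\) and \(\ell_{m,b} \cdot P_m = 0\), we may write \(\ell_{m,b} = (\mu_m,-1,\nu_{m,b})\). Put \(\eta_t = \nu_{0,t}\).
\item Since \(\ell \cdot P_{s,t} \ne 0\) and \(\ell_s \cdot P_{s,t} = \ell_{0,t} \cdot P_{s,t} = 0\), we may write \(P_{s,t} = (\xi_s,\eta_t,1)\). In particular, \(\eta_0 = 0\).
\end{itemize}
The quadruple \((m,0,b,b)\) now gives \(\nu_{m,b} = \eta_b\).
Therefore
\begin{equation} \label{eq:incidence}
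\mu_m \xi_s + \eta_b = \eta_t \qquad \text{for all } (m,s,b,t) \in \Sigma^+.
\end{equation}
The last two families in \eqref{eq:trivial} give \(\eta_s = \mu_1\xi_s\) and \(\eta_m = \mu_m\xi_1\).
Moreover, \(\mu_1\xi_1 = \eta_1 = -\ell_{0,0} \cdot P_{0,1}\) is nonzero.
Set \(x_s = \eta_s/\eta_1\).
Then \(x_0 = 0\), \(x_1 = 1\), and
\begin{equation*}
x_m x_s = \frac{\mu_m \xi_1 \mu_1 \xi_s}{\eta_1^2} = \frac{\mu_m\xi_s}{\eta_1}.
\end{equation*}
Dividing \eqref{eq:incidence} by \(\eta_1\) shows that \(x\) is a solution.

Conversely, let \(x\) be a solution, and define
\begin{align*}
P &= (0,1,0), & P_m &= (1,x_m,0), & P_{s,t} &= (x_s,x_t,1), \\
\ell &= (0,0,1), & \ell_s &= (1,0,-x_s), & \ell_{m,b} &= (x_m,-1,x_b).
\end{align*}
The matrix of all dot products of these vectors is symmetric of rank at most \(3\).
It vanishes on the pairs joined by no edge and equals \(\pm 1\) on the pairs joined by one edge.
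If \(|F| > 2\), the other entries are unrestricted, so it lies in \(\cS_F(H_\Sigma)\).
\end{proof}

\subsection{Universality and complexity}

\begin{proof}[Proof of Theorem~\ref{theo:universal}]
Convert \(f_1 = \dots = f_r = 0\) to an elementary system \(\Sigma\), and take
\begin{equation*}
G = \widehat{H_\Sigma}, \qquad k = 3 + 4|E(H_\Sigma)|.
\end{equation*}
By Theorem~\ref{theo:hexagon}, for every field \(F\), the three conditions
\begin{equation*}
\mr_F(G) \le k, \qquad \cmr_F(G) \le k, \qquad \mr_F(H_\Sigma) \le 3
\end{equation*}
are equivalent.
Thus (ii) follows from Proposition~\ref{prop:vonstaudt}.
Since each \(K_p\) is infinite, the same proposition shows that \(\cmr_{K_p}(G) \le k\) if and only if \(f_1, \dots, f_r\) have a common zero over \(K_p\).
The two statements of Lemma~\ref{lemm:nullstellensatz} now give (i).
\end{proof}

\begin{coro}
For every nonzero commutative ring \(R\), deciding whether \(\gamma_R(G) \le k\), given a bipartite graph \(G\) and an integer \(k\), is NP-hard.
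For \(R = \RR\), the problem is polynomial-time equivalent to deciding whether a system of integer polynomial equations has a complex solution.
\end{coro}

\begin{proof}
Encode an instance of 3-SAT by the equations \(y_i(1-y_i) = 0\) and one equation for each clause, stating that a product of three factors of the form \(y_i\) or \(1-y_i\) vanishes.
Over any field, this system is solvable exactly when the instance is satisfiable.
Theorem~\ref{theo:universal}(i) and Lemma~\ref{lemm:nullstellensatz} give NP-hardness, and they also give the reduction from complex solvability.
In the other direction, for a graph on \(n\) vertices and \(k \le n\), we have \(\gamma_\RR(G) \le k\) exactly when \(L(G,X) = YZ\) has a complex solution, where \(Y\) and \(Z\) are matrices of unknowns of sizes \(n \times k\) and \(k \times n\).
\end{proof}

\section{Minimum rank versus algebraic co-rank} \label{sec:fields}

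This section proves Theorem~\ref{theo:fields}.
The algebraic co-rank detects solutions over the algebraic closure, while the minimum rank detects solutions over the field itself.
Two explicit counterexamples to Conjecture~\ref{conj:rank} illustrate this.

\begin{exam}
Let \(\Sigma = \{(2,2,1,0)\}\) be the elementary system for \(y^2 + 1 = 0\).
The multigraph \(H_\Sigma\) has \(26\) vertices, and \(|\Sigma^+| = 19\).
Of the \(325\) pairs of vertices, \(44\) are joined by no edge, \(28\) by one edge, and \(253\) by two edges, for a total of \(534\) edges.
So \(G = \widehat{H_\Sigma}\) has \(2696\) vertices, and
\begin{equation*}
\gamma_\RR(G) = 2139 < \mr_\RR(G).
\end{equation*}
\end{exam}

\begin{exam}
A smaller example comes from the M\"obius--Kantor configuration.
It has eight points and eight lines indexed by \(\ZZ/8\ZZ\), and line \(j\) contains exactly the points \(j\), \(j+1\), and \(j+3\).
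It is classical that this configuration can be realized in the complex projective plane but not in the real one~\cite{Cox50}.
Let \(H\) be the complement of its incidence graph, so that \(H\) has \(16\) vertices and \(96\) edges.

A matrix of rank at most \(3\) in \(\cS_\RR(H)\) would factor to give a real realization, so \(\mr_\RR(H) \ge 4\).
Now take a complex realization, and apply a matrix \(g \in \mathrm{GL}_3(\CC)\) to the points and its inverse transpose to the lines.
For \(g\) in a nonempty Zariski open set, all dot products of two points and of two lines are nonzero.
Hence \(\mr_\CC(H) \le 3\).
By Theorem~\ref{theo:hexagon}, the graph \(\widehat{H}\) on \(496\) vertices satisfies
\begin{equation*}
\gamma_\RR(\widehat{H}) \le \cmr_\CC(\widehat{H}) \le 387 < \mr_\RR(\widehat{H}).
\end{equation*}
\end{exam}

\begin{theo*}[Theorem~\ref{theo:fields}, restated]
The inequality \(\mr_F(G) \le \gamma_F(G)\) holds for all graphs \(G\) if and only if the field \(F\) contains an algebraic closure of its prime field.
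Otherwise, there are \(c > 0\) and connected graphs of arbitrarily large algebraic co-rank with \(\mr_F(G) \ge (1+c)\gamma_F(G)\).
\end{theo*}

\begin{proof}
Let \(p\) be the characteristic of \(F\), and let \(F_0\) be its prime field.
By Lemma~\ref{lemm:nullstellensatz}, \(\gamma_F(G) = \cmr_{K_p}(G)\).
If \(F\) contains a copy of \(K_p\), then
\begin{equation*}
\mr_F(G) \le \cmr_F(G) \le \cmr_{K_p}(G) = \gamma_F(G).
\end{equation*}

Otherwise, some polynomial over \(F_0\) does not split in \(F\).
Since \(F_0\) is perfect, its splitting field has a primitive element.
The minimal polynomial \(f\) of this element has no root in \(F\), because a root would generate a copy of the splitting field.
Clear denominators, or lift from \(\ZZ/p\ZZ\), to regard \(f\) as an integer polynomial.
Theorem~\ref{theo:universal} applied to \(f\) gives a graph \(G\) with \(\gamma_F(G) < \mr_F(G)\).

Put \(h = \gamma_F(G)\), which is positive since \(G\) has an edge.
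Let \(G_t\) consist of \(t\) disjoint copies of \(G\) and one more vertex adjacent to all others.
Then \(G_t\) is connected, and
\begin{equation*}
th \le \gamma_F(G_t) \le th + 2, \qquad \mr_F(G_t) \ge t(h+1).
\end{equation*}
Any \(c\) with \(0 < c < 1/h\) works for all large \(t\).
\end{proof}

Conjecture~\ref{conj:rank} does hold up to a factor of two.

\begin{prop} \label{prop:two}
Every graph \(G\) satisfies \(\mr_\RR(G) \le 2\gamma_\RR(G)\).
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:nullstellensatz}, there is a complex vector \(d\) for which \(L(G,d)\) has rank \(\gamma_\RR(G)\).
The real matrix \(L(G,\operatorname{Re} d)\) is the average of \(L(G,d)\) and its complex conjugate, so its rank is at most \(2\gamma_\RR(G)\).
\end{proof}

We have not determined the best constant in Proposition~\ref{prop:two}.

\section{Forbidden subgraphs} \label{sec:forbidden}

In this final section we prove Theorem~\ref{theo:forbidden}.
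We fix \(k \ge 0\) and write \(q = k+2\).
As before, \(G\) has vertex set \(V\) and adjacency matrix \(A\).
The following stronger statement is the one we establish.

\begin{theo} \label{theo:critical}
Suppose that \(\gamma_R(G) > k\).
Then at most \(3q^3\) vertices \(v\) satisfy \(\gamma_R(G-v) \le k\).
If \(R\) is a field, then at most \(q^2\) vertices do.
\end{theo}

Two vertices are \textbf{twins} if they have the same neighbors among the other vertices.
Alfaro, Corrales, and Valencia~\cite{ACV17} showed that the algebraic co-rank stabilizes when twins are added repeatedly.
They conjectured that a twin-free graph on \(n\) vertices has algebraic co-rank at least \(\lfloor n/2 \rfloor\), which would imply Conjecture~\ref{conj:forbidden}.
However, twin-free graphs can be exponentially large in terms of their co-rank.

\begin{exam} \label{exam:twinfree}
Let \(m \ge 2\), and join each element of \(\{1, \dots, m\}\) to the nonempty subsets that contain it.
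This bipartite graph is connected and twin-free, and it has \(n = m + 2^m - 1\) vertices.
Its adjacency matrix has rank at most \(2m\) over every field, so its algebraic co-rank is at most \(2m\).
This is less than \(\lfloor n/2 \rfloor\) for \(m \ge 4\).
\end{exam}

We therefore replace twins by general linear dependencies.
Lemma~\ref{lemm:extension} shows that a vertex can be restored at no cost in rank if its neighborhood is a linear combination of other neighborhoods in \(q\) disjoint ways.
Over a single field, all but \(q^2\) vertices have this property.
Over a ring, we show that either few characteristics are relevant or the linear combinations can be chosen with integer coefficients.

\subsection{Restoring a vertex}

\begin{defi}[Redundant vertex]
Let \(F\) be a field or the ring \(\ZZ\).
A vertex \(v\) is \textbf{redundant} over \(F\) if there are pairwise disjoint sets \(B_1, \dots, B_q \subset V \setminus \{v\}\) and functions \(y_i \colon B_i \to F\) such that
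\begin{equation} \label{eq:redundant}
A_{uv} = \sum_{w \in B_i} A_{uw} \, y_i(w)
\qquad \text{for all } i \text{ and all } u \notin B_i \cup \{v\}.
\end{equation}
\end{defi}

For example, a vertex with \(q\) twins is redundant over \(\ZZ\).
A vertex that is redundant over \(\ZZ\) is redundant over every field.

\begin{lemm} \label{lemm:extension}
If \(v\) is redundant over a field \(F\) and \(\cmr_F(G-v) \le k\), then \(\cmr_F(G) \le k\).
\end{lemm}

\begin{proof}
Choose \(L = L(G-v,d)\) of rank at most \(k\).
Let \(a\) be the column vector \((-A_{uv})_{u \ne v}\).
Extend each \(y_i\) by zero to a vector indexed by \(V \setminus \{v\}\), and put \(\varepsilon_i = Ly_i - a\).
By \eqref{eq:redundant}, the vector \(\varepsilon_i\) is supported on \(B_i\).

Suppose that every \(\varepsilon_i\) is nonzero.
Having disjoint supports, these vectors are linearly independent.
The \(k+1\) differences \(\varepsilon_i - \varepsilon_q = L(y_i - y_q)\) with \(i < q\) are then independent vectors in the column space of \(L\), which is impossible.

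Hence \(a = Ly\) for some vector \(y\).
Giving \(v\) the diagonal entry \(y\tp L y\), we obtain the matrix
\begin{equation*}
\begin{pmatrix} L & Ly \\ y\tp L & y\tp L y \end{pmatrix}
=
\begin{pmatrix} \mathrm{Id} \\ y\tp \end{pmatrix} L \begin{pmatrix} \mathrm{Id} & y \end{pmatrix}.
\end{equation*}
It is an evaluation of \(L(G,X)\), and its rank is at most \(k\).
\end{proof}

\subsection{A single field}

\begin{lemm} \label{lemm:onefield}
Let \(F\) be a field with \(\cmr_F(G) > k\).
Then at most \(q^2\) vertices \(v\) satisfy \(\cmr_F(G-v) \le k\).
\end{lemm}

\begin{proof}
We may assume that one such vertex exists, so that some matrix \(L = L(G,d)\) has rank at most \(q\).
For \(i = 1, \dots, q\) in turn, choose \(B_i\) to index a maximal independent set among the columns of \(L\) outside \(B_1 \cup \dots \cup B_{i-1}\).
The sets \(B_i\) are disjoint and contain at most \(q^2\) vertices in total.

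Let \(v\) lie in none of them.
For each \(i\), column \(v\) of \(L\) is a linear combination of the columns in \(B_i\).
In a row \(u \notin B_i \cup \{v\}\), this relation involves no diagonal entry, and it reads as \eqref{eq:redundant}.
So \(v\) is redundant over \(F\), and Lemma~\ref{lemm:extension} gives \(\cmr_F(G-v) > k\).
\end{proof}

\subsection{Integer dependencies}

Let \(\rho(G)\) be the largest size of a square submatrix \(A[I,J]\) that has \(I \cap J = \varnothing\) and is invertible over \(\QQ\).

\begin{lemm} \label{lemm:lattice}
The subgroup of \(\ZZ^m\) generated by a finite family of vectors in \(\{0,1\}^m\) is generated by at most \(m(m+1)/2\) members of the family.
\end{lemm}

\begin{proof}
Let \(\Lambda\) be the subgroup and let \(r\) be its rank.
Choose \(r\) linearly independent members, generating a subgroup \(\Lambda_0\), and choose \(r\) coordinates on which they remain independent.
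Projection to these coordinates embeds \(\Lambda\) in \(\ZZ^r\).
Hence the index of \(\Lambda_0\) in \(\Lambda\) is at most the absolute value of a determinant of size \(r\) with entries in \(\{0,1\}\).
This is at most \(r! \le 2^{r(r-1)/2}\).
Adjoining a member that lies outside the current subgroup divides the index by at least two.
So at most \(r(r-1)/2\) further members are needed.
\end{proof}

\begin{lemm} \label{lemm:integer}
If \(\rho(G) \le q\), then all but at most \(3q^3\) vertices of \(G\) are redundant over \(\ZZ\).
\end{lemm}

\begin{proof}
Choose \(I\) and \(J\) attaining \(\rho(G)\), and let \(W = V \setminus (I \cup J)\).
For distinct \(u,w \in W\), the matrix \(A[I \cup \{u\}, J \cup \{w\}]\) is singular by maximality.
Therefore
\begin{equation} \label{eq:skeleton}
A_{uw} = A[\{u\},J] \; A[I,J]^{-1} A[I,\{w\}].
\end{equation}

For \(w \in W\), let \(\alpha_w = A[I \cup J, \{w\}]\).
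This vector has at most \(2q\) coordinates, all in \(\{0,1\}\).
For \(i = 1, \dots, q\) in turn, let \(W_i = W \setminus (B_1 \cup \dots \cup B_{i-1})\), and choose \(B_i \subset W_i\) so that the vectors \(\alpha_w\) with \(w \in B_i\) generate the same group as those with \(w \in W_i\).
By Lemma~\ref{lemm:lattice}, we may take \(|B_i| \le q(2q+1)\).

Let \(v \in W\) lie in none of the sets \(B_i\).
For each \(i\), there are integers \(y_i(w)\) with \(\alpha_v = \sum_{w \in B_i} y_i(w)\alpha_w\).
This is \eqref{eq:redundant} for \(u \in I \cup J\).
For \(u \in W \setminus (B_i \cup \{v\})\), equation \eqref{eq:redundant} follows from \eqref{eq:skeleton}, whose right-hand side is linear in \(\alpha_w\).
Thus \(v\) is redundant over \(\ZZ\).
The number of excluded vertices is at most \(2q + q^2(2q+1)\), which is at most \(3q^3\) because \(q \ge 2\).
\end{proof}

\subsection{Combining the characteristics}

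\begin{proof}[Proof of Theorem~\ref{theo:critical}]
Let \(Z\) be the set of vertices \(v\) with \(\gamma_R(G-v) \le k\).
For \(p \in \chi(R)\), let \(Z_p\) be the set of vertices \(v\) with \(\cmr_{K_p}(G-v) \le k\).
By Lemma~\ref{lemm:nullstellensatz}, the set \(Z\) is the union of the sets \(Z_p\), and \(\cmr_{K_p}(G) > k\) for every \(p \in \chi(R)\).
Lemma~\ref{lemm:onefield} gives \(|Z_p| \le q^2\).
This settles the case where \(R\) is a field.

Suppose that \(\rho(G) \le q\).
By Lemma~\ref{lemm:extension}, a vertex that is redundant over \(\ZZ\) belongs to no \(Z_p\).
Hence \(|Z| \le 3q^3\) by Lemma~\ref{lemm:integer}.

Suppose instead that \(\rho(G) > q\).
Then there are disjoint sets \(I\) and \(J\) of size \(q+1\) such that the integer \(\Delta = \det A[I,J]\) is nonzero.
Up to sign, \(\Delta\) is a minor of \(L(G,d)\) for every \(d\).
If \(Z_p\) is nonempty, then \(\cmr_{K_p}(G) \le q\), so \(\Delta\) vanishes in \(K_p\).
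That is, \(p\) is a prime divisor of \(\Delta\).
We have \(|\Delta| \le (q+1)!\), while a product of \(t\) distinct primes is at least \((t+1)!\).
Thus at most \(q\) of the sets \(Z_p\) are nonempty, and \(|Z| \le q^3\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:forbidden}]
In a \(k\)-forbidden graph \(G\), every vertex \(v\) satisfies \(\gamma_R(G-v) \le k\).
Theorem~\ref{theo:critical} therefore bounds the number of vertices of \(G\).
\end{proof}

The classifications in \cite{AV14, AV18} concern connected graphs, and finiteness persists if minimality is required only among connected induced subgraphs.
Indeed, let \(G\) be a connected graph with \(\gamma_R(G) > k\) that is minimal in this sense.
A path on \(k+2\) vertices has algebraic co-rank \(k+1\), so \(G\) has diameter at most \(k+1\).
Deleting a leaf of a breadth-first spanning tree leaves \(G\) connected, so this tree has at most \(3q^3\) leaves by Theorem~\ref{theo:critical}.
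Hence \(G\) has at most \(1 + 3(k+1)q^3\) vertices.

\end{document}
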